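\documentclass[oneside,10pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pt}{\partial}
\newcommand{\vare}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Scattering for fourth-order NLS on $\R^d\times M$]{Large data scattering for defocusing fourth-order NLS on waveguide manifolds: low dimensions and critical powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing fourth-order NLS
\begin{align}
i\pt_t u=\Delta_{x,y}^2u+|u|^\alpha u\tag{4NLS}
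\end{align}
on $\R^d_x\times M_y$, where $M$ is an arbitrary closed manifold of dimension $n$. Large data scattering in $H^2$ was known for $d\geq5$ and intercritical powers $\frac8d<\alpha<\frac{8}{d+n-4}$. We prove it in the intercritical range for all $d\geq2$. For $d\geq 5$ we also prove it at the mass-critical power and, if $d+n\geq8$, at the energy-critical power. This includes the case $n=4$, where the equation is critical in both senses. The proof combines a virial identity in a single Euclidean direction with a dispersive estimate which, for $n<d$, loses no derivatives, whatever the geometry of $M$.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\geq1$, and put $X=\R_x^d\times M_y$ and $D=d+n$. We are concerned with the long time behavior of large solutions of the defocusing fourth-order nonlinear Schr\"odinger equation
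\begin{align}\label{nls}
i\pt_tu=\Delta^2u+|u|^\alpha u\qquad\text{on }\R\times X.
\end{align}
At large scales $X$ looks like $\R^d$, and at small scales it looks like $\R^D$. The natural range for scattering in the energy space $H^2(X)$ is therefore
\begin{align}\label{range}
\frac8d\leq\alpha\leq\frac{8}{D-4},
\end{align}
where the upper bound is void if $D\leq4$. The left endpoint is mass-critical on $\R^d$ and the right one is energy-critical on $\R^D$. The range is nonempty exactly when $n\leq4$.

For the second-order NLS the corresponding problem was formulated by Hani and Pausader \cite{HP}, and the intercritical case on $\R^d\times\T$ was solved by Tzvetkov and Visciglia \cite{TV}. For \eqref{nls}, the closest earlier result is due to Yu, Yue and Zhao, who also observe that the torus can be replaced by a compact manifold.

\begin{theorem}[Intercritical scattering in high dimensions, \cite{YYZ}]\label{thm yyz}
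Let $d\geq5$, $M=\T^n$ with $n\leq3$, and $\frac8d<\alpha<\frac8{D-4}$. Then the $H^2$-solutions of \eqref{nls} are global and scatter.
\end{theorem}

The proof of Theorem \ref{thm yyz} rests on an interaction Morawetz estimate, whose positivity requires $d\geq5$. It covers neither $d\leq4$ nor the endpoints of \eqref{range}. A result at the endpoints has to build on the Euclidean critical theory, which we recall.

\begin{theorem}[Critical problems on $\R^m$, \cite{PS,Pcubic,MXZ}]\label{thm euclid}
Consider \eqref{nls} on $\R^m$ in one of the following cases:
\begin{itemize}
\item $m\geq5$, $\alpha=\frac8m$, and data $\phi\in L^2(\R^m)$;
\item $m\geq8$, $\alpha=\frac8{m-4}$, and data $\phi\in\dot H^2(\R^m)$.
\end{itemize}
Then the solution $v$ is global. Whenever $2<q<\infty$ and $\frac4q+\frac m\rho=\frac4\alpha$, the norm $\|v\|_{L_t^qL_x^\rho(\R)}$ is bounded uniformly on bounded sets of data.
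\end{theorem}

The cited papers state the bound for $q=\rho$. The other pairs follow from it by the usual application of the Strichartz estimates and Sobolev embedding.

Our main result reads as follows. The space-time norm $S$ is defined in \eqref{def S} below.

\begin{theorem}\label{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $d\geq2$, and both inequalities in \eqref{range} are strict;
\item[(b)] $d\geq5$, $n\leq3$ and $\alpha=\frac8d$;
\item[(c)] $d\geq5$, $n\leq4$, $D\geq8$ and $\alpha=\frac8{D-4}$.
\end{enumerate}
Then for every $u_0\in H^2(X)$ there is a unique solution $u\in C(\R;H^2(X))\cap S(\R)$ of \eqref{nls} with $u(0)=u_0$. Its $S(\R)$-norm is bounded in terms of $\|u_0\|_{H^2}$, and there exist $u_\pm\in H^2(X)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-it\Delta^2}u_\pm\|_{H^2(X)}=0.
\]
\end{theorem}

For example, (c) contains the cubic equation on $\R^5\times M^3$ and the quadratic equation on $\R^8\times M^4$, the latter being both mass- and energy-critical. At the endpoints the proof uses only $n<d$ and the conclusion of Theorem \ref{thm euclid}, so it applies in any further dimension where these two hold. We do not treat $d=1$.

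Let us describe the proof. At frequency $N$, the biharmonic flow on $\R^d$ decays like $N^{-d}|t|^{-d/2}$, see \cite{BKS}. Summing over the eigenfunctions of $M$ costs at most $N^n$. For $n<d$ we thus recover, for short times, the dispersive estimate of $\R^D$ without using any dispersion on $M$. This allows us to work in mixed Lebesgue spaces of the type introduced by Cazenave and Weissler \cite{CW}, with no derivative on the nonlinearity, even at the energy-critical power and for small $\alpha$. For the three remaining pairs $(d,n)$ we use spaces with values in the algebra $H^\sigma(M)$, as in \cite{TV}.

We then run the compactness and rigidity scheme of Kenig and Merle \cite{KM}. Only one profile is extracted. A concentrating profile is compared with a Euclidean solution, in the spirit of \cite{IPS}. Finally, \eqref{nls} has no Galilean symmetry, so the momentum of a minimal counterexample need not vanish. We therefore use a virial identity in a direction orthogonal to the momentum. This idea is due to Pausader \cite{Pbeam}; see also Pausader and Xia \cite{PX} for the fourth-order NLS on $\R^d$.

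\subsection{Notation and definitions}
Implicit constants may depend on $d,M,\alpha$ and on the exponents fixed below. We write $\|\cdot\|_b$ for the norm of $L^b(X)$, and set
\[
r=\alpha+2,\quad F(u)=|u|^\alpha u,\quad U(t)=e^{-it\Delta^2},\quad \cD_{t_0}h(t)=-i\int_{t_0}^tU(t-t')h(t')\,dt'.
\]
The function $t\mapsto U(t)f$ is denoted by $Uf$. The space $H=H^2(X)$, which embeds into $L^r$, carries the norm $\|f\|_H^2=\|f\|_2^2+\|\Delta f\|_2^2$. We define
\[
\cL(f)=\frac12\|f\|_H^2+\frac1r\|f\|_r^r,\qquad \mathcal P(f)=\mathrm{Im}\int_X\bar f\,\nabla_xf.
\]

For $N\in2^{\mathbb Z}$ let $P_N=\chi(-\Delta/N^2)$, where $\chi\in C_c^\infty((\frac14,4))$ is such that $\sum_NP_N=1$. Put $V(N)=\max(N^d,N^D)$. The kernel of $e^{\Delta/N^2}$ is nonnegative, has integral one, and is bounded by $CV(N)e^{-cN^2\mathrm{dist}(z,z')^2}$. Hence
\begin{align}\label{heat}
\|e^{\Delta/N^2}f\|_{b_2}\lesssim V(N)^{\frac1{b_1}-\frac1{b_2}}\|f\|_{b_1}\quad(b_1\leq b_2),\qquad\|P_Nf\|_\infty\lesssim\|e^{\Delta/N^2}f\|_\infty.
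\end{align}
The second bound holds because, under Gaussian bounds, a smooth compactly supported function of $-\Delta/N^2$ is bounded on $L^\infty$ uniformly in $N$, see \cite{DOS}.

\subsubsection*{The spaces $S$ and $\cN$}
We distinguish two cases.

\emph{Case A: $n<d$.} This contains (b) and (c). Fix $\rho>r$ close to $r$ and put
\[
p=\frac{\rho}{\alpha+1},\quad E=L^\rho(X),\quad E^\sharp=L^p(X),\quad a_0=\frac{d\alpha}{4\rho},\quad a_1=\frac{D\alpha}{4\rho},\quad\gamma=d\Big(\frac1p-\frac12\Big).
\]
By \eqref{range} we have $a_1<1$. At $\rho=r$ one has $\gamma=\frac{2d\alpha}{4r}>a_1$, so we may assume $\gamma>a_1$.

\emph{Case B: $n\geq d$.} Then we are in (a), with $(d,n)\in\{(2,2),(2,3),(3,3)\}$ and $\alpha>2$. Fix $\sigma$ with $\frac n2<\sigma<2-(\frac d2-\frac4\alpha)$ and put
\[
\rho=r,\quad E=L^r_xH^\sigma_y,\quad E^\sharp=L^{r'}_xH_y^\sigma,\quad a_0=a_1=\frac{d\alpha}{4r}.
\]

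In both cases let $q_j=\alpha/(1-a_j)$. Since $\alpha\geq\frac8d$, we have $q_0\geq r$ at $\rho=r$. We may thus assume
\begin{align}\label{q}
q_1\geq q_0>\max(2,\alpha+1),\qquad a_0q_0>1,\qquad\frac4{q_0}\leq d\Big(\frac12-\frac1\rho\Big).
\end{align}
For an interval $I$ we define
\begin{align}\label{def S}
\|u\|_{S(I)}=\max_{j=0,1}\|u\|_{L^{q_j}(I;E)},\qquad\|h\|_{\cN(I)}=\max_{j=0,1}\|h\|_{L^{q_j/(\alpha+1)}(I;E^\sharp)},
\end{align}
and we omit $I$ when $I=\R$. In Case A we have $\frac4\alpha-\frac4{q_0}=\frac d\rho$ and $\frac4\alpha-\frac4{q_1}=\frac D\rho$, so that
\begin{align}\label{scaling}
N^{\frac4\alpha-\frac4{q_j}}\leq V(N)^{\frac1\rho},\qquad N^{4a_j}\leq V(N)^{\frac\alpha\rho}\qquad(j=0,1).
\end{align}
A \emph{solution} on $I$ is a function $u\in C(I;H)$ which lies in $S(J)$ for all compact $J\subset I$ and satisfies $u=U(\cdot-t_0)u(t_0)+\cD_{t_0}F(u)$ for $t_0\in I$.

\section{Linear estimates and a scattering criterion}
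We begin with the decay of the linear flow.

\begin{lemma}[Dispersive estimates]\label{lem disp}
For $2\leq b\leq b_1\leq\infty$ we have
\begin{align}\label{disp N}
\|U(t)P_Nf\|_{b_1}\lesssim V(N)^{\frac1{b'}-\frac1{b_1}}(1+N^4|t|)^{-d(\frac12-\frac1b)}\|f\|_{b'}.
\end{align}
Moreover,
\begin{align}\label{disp}
\|U(t)f\|_E\lesssim\max(|t|^{-a_0},|t|^{-a_1})\|f\|_{E^\sharp}.
\end{align}
In Case A, \eqref{disp} also holds with $\rho$ replaced by $r$.
\end{lemma}

\begin{proof}
For $\tilde\chi\in C_c^\infty((\frac14,4))$ we have, uniformly in $\lambda\geq0$ and $x\in\R^d$,
\begin{align}\label{osc}
\Big|\int_{\R^d}e^{ix\cdot\xi-it(|\xi|^2+\lambda)^2}\tilde\chi\Big(\frac{|\xi|^2+\lambda}{N^2}\Big)d\xi\Big|\lesssim N^d(1+N^4|t|)^{-\frac d2}.
\end{align}
Indeed, after rescaling we may take $N=1$ and $\lambda\in[0,4]$. On the support of the amplitude, the Hessian of $(|\xi|^2+\lambda)^2$ is $4(|\xi|^2+\lambda)\mathrm{Id}+8\xi\otimes\xi\geq\mathrm{Id}$, so stationary phase applies.

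Let $(e_l,\lambda_l)$ be the normalized eigenfunctions and the eigenvalues of $-\Delta_y$. The heat kernel bound on $M$ gives $\sum_{\lambda_l\leq4N^2}|e_l(y)|^2\lesssim(1+N)^n$. Expanding the kernel in the $e_l$, we obtain \eqref{disp N} for $b=b_1=\infty$ and any cut-off $\tilde\chi$. Interpolation with the $L^2$-bound gives the case $b=b_1$. For $b_1>b$ we factor out $e^{\Delta/N^2}$ and use \eqref{heat}.

In Case A we take $b'=p$ and $b_1=\rho$ to get
\begin{align}\label{disp p}
\|U(t)P_N\|_{L^p\to L^\rho}\lesssim\max(N^{4a_0},N^{4a_1})(1+N^4|t|)^{-\gamma}.
\end{align}
Since $\gamma>a_1\geq a_0>0$, summation over $N$ yields \eqref{disp}. The same computation works for $\rho=r$.

In Case B we regard $U(t)P_N$ as a convolution in $x$ whose kernel takes values in the operators on $H^\sigma(M)$. The operator norm of this kernel is bounded by \eqref{osc}. Hence
\begin{align}\label{disp B}
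\|U(t)P_N\|_{L_x^{b'}H^\sigma_y\to L^b_xH^\sigma_y}\lesssim\big(N^d(1+N^4|t|)^{-\frac d2}\big)^{1-\frac2b}.
\end{align}
Summing with $b=r$ gives \eqref{disp}.
\end{proof}

By \eqref{disp N} and density, $\|U(t)f\|_r\to0$ as $|t|\to\infty$ for every $f\in H$.

\begin{lemma}[Inhomogeneous and nonlinear estimates]\label{lem inhom}
For $j=0,1$ and $\delta>0$ we have
\begin{gather}
\Big\|\int_\R\|U(t-t')h(t')\|_E\,dt'\Big\|_{L_t^{q_j}}\lesssim\|h\|_{\cN},\label{inhom}\\
\int_{|t-t'|>\delta}\|U(t-t')h(t')\|_E\,dt'\lesssim\delta^{-1/q_j}\|h\|_\cN,\label{far}\\
\|F(u)-F(v)\|_{\cN(I)}\lesssim(\|u\|_{S(I)}+\|v\|_{S(I)})^\alpha\|u-v\|_{S(I)}.\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
By the Hardy-Littlewood-Sobolev inequality, convolution with $|t|^{-a_i}$ maps $L^e$ to $L^{q_j}$ when $\frac1e=\frac1{q_j}+\frac\alpha{q_i}$. This $e$ lies between $\frac{q_0}{\alpha+1}>1$ and $\frac{q_1}{\alpha+1}$, which proves \eqref{inhom}.

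By H\"older, the left side of \eqref{far} is $O(\delta^{-1/q_0})\|h\|_\cN$ for $\delta\geq1$. Splitting the integral at $|t-t'|=1$, it is $O(\delta^{-1/q_1})\|h\|_\cN$ for $\delta\leq1$. In each case this is the smaller of the two powers.

In Case A, \eqref{lip} follows from H\"older. In Case B the first derivatives of $F$ are $C^2$ and homogeneous of degree $\alpha$. Since $\frac n2<\sigma<2$, the space $H^\sigma(M)$ is an algebra on which $C^2$-functions act boundedly \cite[Ch.~5]{RS}. By homogeneity,
\begin{align}\label{alg}
\|F(f)-F(g)\|_{H_y^\sigma}\lesssim(\|f\|_{H_y^\sigma}+\|g\|_{H_y^\sigma})^\alpha\|f-g\|_{H_y^\sigma},
\end{align}
and H\"older in $(t,x)$ gives \eqref{lip}.
\end{proof}

\begin{lemma}[Strichartz estimate and its inverse]\label{lem str}
We have $\|Uf\|_S\lesssim\|f\|_H$. If $(f_k)$ is bounded in $H$ and $\inf_k\|Uf_k\|_S>0$, then along a subsequence
\begin{align}\label{conc}
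\inf_kN_k^{-4/\alpha}\|P_{N_k}Uf_k\|_{L^\infty(\R\times X)}>0.
\end{align}
Here either $N_k$ is constant, or $\alpha=\frac8d$ and $N_k\to0$, or $\alpha=\frac8{D-4}$ and $N_k\to\infty$.
\end{lemma}

\begin{proof}
Let $q,b\geq2$ satisfy $\frac2q<d(\frac12-\frac1b)$. By \eqref{q}, all pairs near $(q_j,\rho)$ qualify. The $TT^*$-argument, \eqref{disp N} and Young's inequality give
\begin{align}\label{str N}
\|P_NUf\|_{L_t^qL^b}\lesssim V(N)^{\frac12-\frac1b}N^{-\frac4q}\|P_Nf\|_2.
\end{align}
In Case A set
\[
A_N=V(N)^{\frac12}N^{-\frac4\alpha}\|P_Nf\|_2,\qquad B_N=N^{-\frac4\alpha}\|P_NUf\|_{L^\infty(\R\times X)}.
\]
Then $B_N\lesssim A_N\lesssim\epsilon_N\|P_Nf\|_H$, where $\epsilon_N=N^{\frac d2-\frac4\alpha}$ for $N\leq1$ and $\epsilon_N=N^{\frac D2-2-\frac4\alpha}$ for $N\geq1$. By \eqref{range}, $\epsilon_N\leq1$.

Fix $\rho_-<\rho<\rho_+$ close to $\rho$ and a small $\theta>0$. We interpolate \eqref{str N} for $(q,b)=(1-\theta)(q_j,\rho_\pm)$ with the $L^\infty$-norm. By \eqref{scaling} this gives
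\[
V(N)^{\frac1{\rho_\pm}-\frac1\rho}\|P_NUf\|_{L_t^{q_j}L^{\rho_\pm}}\lesssim A_N^{1-\theta}B_N^\theta.
\]
The $J$-method of real interpolation \cite[Ch.~3 and 5]{BL} yields, for any functions $g_N$,
\[
\Big\|\sum_Ng_N\Big\|_\rho\lesssim\Big\|\max_\pm V(N)^{\frac1{\rho_\pm}-\frac1\rho}\|g_N\|_{\rho_\pm}\Big\|_{\ell^\rho_N}.
\]
Let $m=\min(q_0,\rho)>2$ and assume $(1-\theta)m\geq2$. By Minkowski's inequality,
\[
\|Uf\|_S\lesssim\|A_N^{1-\theta}B_N^\theta\|_{\ell^m_N}\lesssim\|f\|_H^{1-\theta}\sup_NB_N^\theta.
\]
Since $B_N\lesssim\epsilon_N\|f\|_H$, both claims follow.

In Case B, the $TT^*$-argument based on \eqref{disp B} gives
\[
\|P_NUf\|_S\lesssim N^{\frac d2-\frac4\alpha}(1+N)^{\sigma-2}\|f\|_H,
\]
which is summable in $N$. So in the second claim, $\inf_k\|P_NUf_k\|_S>0$ for one fixed $N$, along a subsequence. At this frequency the $H_y^\sigma$-norm is controlled by the $L_y^\infty$-norm. Interpolating in $(t,x)$ between the exponents $(1-\theta)(q_0,r)$ and $(\infty,\infty)$, we obtain \eqref{conc}.
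\end{proof}

We turn to the Cauchy problem.

\begin{lemma}[Stability]\label{lem stab}
For every $B$ there are $\vare_0(B),C(B)>0$ with the following property. Let $u$ be a solution on $I\ni t_0$, let $\|\tilde u\|_{S(I)}\leq B$, and suppose that
\[
\vare:=\|\tilde u-U(\cdot-t_0)u(t_0)-\cD_{t_0}F(\tilde u)\|_{S(I)}\leq\vare_0(B).
\]
Then $\|u-\tilde u\|_{S(I)}\leq C(B)\vare$.
\end{lemma}

\begin{proof}
We may assume that $I$ is compact with left endpoint $t_0$. For a small absolute $\eta$, divide $I$ into $O_B(1)$ intervals $[t_l,t_{l+1}]$ on which $\|\tilde u\|_S\leq\eta$. Put $y(t)=\|u-\tilde u\|_{S([t_0,t])}$. For $t\in[t_l,t_{l+1}]$, \eqref{inhom} and \eqref{lip} give
\[
y(t)\leq\vare+C(B+y(t_l))^\alpha y(t_l)+C(\eta+y(t))^\alpha y(t).
\]
The claim follows by continuity of $y$ and induction on $l$.
\end{proof}

The proof uses only the integral equation. In particular, that equation has at most one solution in $S(I)$.

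\begin{lemma}[Local theory]\label{lem local}
There is $\delta_0>0$ such that the following holds. If $f\in H$, $0\in I$ and $\delta:=\|Uf\|_{S(I)}\leq\delta_0$, then there is a solution $u$ on $I$ with $u(0)=f$ and $\|u\|_{S(I)}\leq2\delta$. It conserves $\|u\|_2$, $\cL$ and $\mathcal P$.
\end{lemma}

\begin{proof}
Let $J_\vare=e^{\vare\Delta}$, which is a contraction on $E$, $E^\sharp$ and $L^r$. The map $g\mapsto J_\vare F(J_\vare g)$ is Lipschitz from bounded sets of $L^2$ to every $H^l(X)$. Hence
\begin{align}\label{reg}
i\pt_tu_\vare=\Delta^2u_\vare+J_\vare F(J_\vare u_\vare),\qquad u_\vare(0)=f,
\end{align}
has a global solution. It conserves $\|u_\vare\|_2$, $\mathcal P$ and $\frac12\|u_\vare\|_H^2+\frac1r\|J_\vare u_\vare\|_r^r$, and the last quantity is at most $\cL(f)$. By Lemma \ref{lem str}, $u_\vare$ lies in $S$ locally in time. A continuity argument with \eqref{inhom} and \eqref{lip} gives $\|u_\vare\|_{S(I)}\leq2\delta$.

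Since $\pt_tu_\vare$ is bounded in $L_t^\infty H^{-2}$, a subsequence converges weakly in $H$ and strongly in $L^2_{\rm loc}$ at every time. The limit $u$ is weakly continuous, solves the integral equation, and satisfies $\|u\|_{S(I)}\leq2\delta$ and $\cL(u(t))\leq\cL(f)$.

For $t_1\in I$ we have $\|U(\cdot-t_1)u(t_1)\|_{S(I)}\leq3\delta$. We can therefore restart the construction at $t_1$, and uniqueness gives $\cL(f)\leq\cL(u(t_1))$. Thus $\cL$ is conserved. Both terms of $\cL$ are weakly lower semicontinuous, so it follows that $u\in C(I;H)$ and that
\begin{align}\label{strong}
u_\vare(t)\to u(t)\quad\text{strongly in $H$ for every $t\in I$}.
\end{align}
This implies the other two conservation laws.
\end{proof}

\begin{lemma}[Scattering criterion]\label{lem crit}
Let $u$ be a solution with maximal forward lifespan $[0,T)$. If $\|u\|_{S([0,T))}<\infty$, then $T=\infty$ and $U(-t)u(t)$ converges in $H$ as $t\to\infty$.
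\end{lemma}

\begin{proof}
By \eqref{inhom}, $\|U(\cdot-t)u(t)\|_{S([t,T))}<\delta_0$ for $t$ close to $T$. If $T$ were finite, the same would hold on a slightly longer interval, and Lemma \ref{lem local} would extend $u$. So $T=\infty$.

Again by \eqref{inhom}, $U(\cdot-t)u(t)$ converges in $S$ as $t\to\infty$. Hence $U(-t)u(t)\rightharpoonup u_+$ in $H$ for some $u_+$, and the limit in $S$ is $Uu_+$. Let $u^{t}$ be the solution which equals $U(t)u_+$ at time $t$. By Lemma \ref{lem stab} and the first part of the proof, $u^t$ exists on $[0,\infty)$ for large $t$ and converges to $u$ in $S([0,\infty))$. The integral equation then gives $u^t(0)\rightharpoonup u(0)$ in $H$. Therefore
\[
\sup_t\frac12\|U(-t)u(t)\|_H^2\leq\cL(u)\leq\liminf_{t\to\infty}\cL(U(t)u_+)=\frac12\|u_+\|_H^2,
\]
and the convergence to $u_+$ is strong.
\end{proof}

\section{Frames and a compactness result}
A \emph{frame} is a sequence $(N_k,t_k,z_k)$, with $t_k\in\R$ and $z_k=(x_k,y_k)\in X$, of one of the three types below. Each type comes with a model manifold $Y$, a Hilbert space $H_Y$, a map $G_k$ from $C_c^\infty(Y)$ to $H$ (defined on each function for large $k$), and a pull-back $R_k$.
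\begin{enumerate}
\item[(i)] $N_k=1$. Here $Y=X$, $H_Y=H$, $G_k\psi=\psi(x-x_k,y)$ and $R_k=G_k^{-1}$.
\item[(ii)] $\alpha=\frac8d$ and $N_k\to0$. Here $Y=\R^d$ with the measure $\mathrm{vol}(M)\,dx$, $H_Y=L^2$, and
\[
G_k\psi=N_k^{4/\alpha}\psi(N_k(x-x_k)),\qquad R_kf(x)=\frac{N_k^{-4/\alpha}}{\mathrm{vol}(M)}\int_Mf(x_k+x/N_k,y)\,dy.
\]
\item[(iii)] $\alpha=\frac8{D-4}$ and $N_k\to\infty$. Here $Y=\R^D\cong T_{z_k}X$, $H_Y=\dot H^2$ with the norm $\|\Delta\psi\|_{L^2}$, and
\[
G_k\psi=N_k^{4/\alpha}\psi(N_k\exp_{z_k}^{-1}z),\qquad R_kf(\zeta)=N_k^{-4/\alpha}f(\exp_{z_k}(\zeta/N_k)).
\]
\end{enumerate}
The frame is \emph{normalized} if either $t_k\equiv0$ or $-N_k^4t_k\to\pm\infty$. We then write $\tau=\lim(-N_k^4t_k)\in\{0,\pm\infty\}$.

We denote by $\Delta_k$ the rescaled Laplacian on $Y$. It equals $\Delta_Y$ for types (i) and (ii). For type (iii), its coefficients and the rescaled volume form converge in $C^\infty_{\rm loc}$ to the flat ones. We write $U_Y$ and $\cD^Y$ for the propagator and the Duhamel operator on $Y$.

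For type (i) let $E_Y=E$, $S_Y=S$ and $\cN_Y=\cN$. Types (ii) and (iii) occur only in Case A. For them we put $q_Y=q_0$ and $q_Y=q_1$ respectively, and
\[
E_Y=L^\rho(Y),\qquad S_Y=L^{q_Y}L^\rho,\qquad\cN_Y=L^{q_Y/(\alpha+1)}L^p.
\]
Estimates \eqref{inhom}, \eqref{lip} and $\|U_Y\phi\|_{S_Y}\lesssim\|\phi\|_{H_Y}$ hold on $Y$. The proofs are the same, with $d$ replaced by $\dim Y$ and $V(N)$ by $N^{\dim Y}$.

For $\Psi\in C_c^\infty(\R\times Y)$ let $\cG_k\Psi(t)=G_k[\Psi(N_k^4(t-t_k))]$. A change of variables gives
\begin{align}\label{iso}
\|\cG_k\Psi\|_S\to\|\Psi\|_{S_Y},\qquad\|N_k^4\cG_k\Psi\|_\cN\to\|\Psi\|_{\cN_Y},\qquad F(\cG_k\Psi)=N_k^4\cG_kF(\Psi).
\end{align}
For types (ii) and (iii) this holds for all continuous compactly supported $\Psi$, and the components of the norms with $q_j\neq q_Y$ tend to zero.

\begin{lemma}[Weak limits]\label{lem weak}
Fix a frame and let $(f_k)$ be bounded in $H$. Along a subsequence, $R_kf_k$ converges in distributions to some $\phi\in H_Y$, and
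\begin{align}\label{pair}
\la f_k,G_k\psi\ra_H\to\la\phi,\psi\ra_{H_Y}\quad\text{for all }\psi\in C_c^\infty(Y).
\end{align}
For types (i) and (iii) the convergence is strong in $H^l_{\rm loc}$ for $l<2$. Moreover, $R_kU(s_k/N_k^4)f_k\to U_Y(s)\phi$ in distributions whenever $s_k\to s\in\R$.
\end{lemma}

\begin{proof}
For type (i) the first two claims are standard. For type (ii), $R_kf_k$ is bounded in $L^2$, and $\|\Delta G_k\psi\|_2\to0$. For type (iii), $R_kf_k$ is bounded in $L^r$ and $\Delta_kR_kf_k$ is bounded in $L^2$, on balls of radius $cN_k$. By elliptic regularity $R_kf_k$ is bounded in $H^2_{\rm loc}$. Any limit satisfies $\phi\in L^r$ and $\Delta\phi\in L^2$, so $\phi\in\dot H^2$. Since $\|G_k\psi\|_2\to0$, \eqref{pair} follows.

The functions $W_k(s)=R_kU(s/N_k^4)f_k$ solve $i\pt_sW_k=\Delta_k^2W_k$. Paired with a test function, they are uniformly Lipschitz in $s$. Every limit point is thus a bounded, weakly continuous, $H_Y$-valued solution of the free equation with data $\phi$, and hence equals $U_Y\phi$.
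\end{proof}

Taking $f_k=G_k\psi$ shows that $\|G_k\psi\|_H\to\|\psi\|_{H_Y}$.

\begin{lemma}[Extraction of a profile]\label{lem bubble}
Let $(h_k)$ be bounded in $H$ with $\inf_k\|Uh_k\|_S>0$. Along a subsequence there are a normalized frame, a nonzero $\phi\in H_Y$, functions $\psi_l\in C_c^\infty(Y)$ converging to $\phi$, and a splitting $h_k=f_k+g_k$ such that
\begin{gather}
\limsup_{k\to\infty}\|f_k-U(-t_k)G_k\psi_l\|_H\leq\|\phi-\psi_l\|_{H_Y}\quad\text{for all }l,\label{b1}\\
R_kU(t_k)g_k\to0\quad\text{in distributions},\label{b2}\\
\|f_k\|_H\to\|\phi\|_{H_Y},\qquad\cL(h_k)=\cL(f_k)+\cL(g_k)+o(1).\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem str} and \eqref{heat} there are $t_k,z_k$ with
\begin{align}\label{point}
|e^{\Delta/N_k^2}U(t_k)h_k(z_k)|\gtrsim N_k^{4/\alpha}.
\end{align}
This defines a frame, which we take of type (i) if $N_k$ is constant. Let $\phi$ be a limit of $R_kU(t_k)h_k$. We claim that $\phi\neq0$.
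\begin{itemize}
\item For type (i), we may assume that $y_k$ converges, and we pass to the limit in \eqref{point}.
\item For type (ii), the part of $U(t_k)h_k$ with mean zero on $M$ contributes $O(e^{-c/N_k^2})$ to \eqref{point}. Hence the pairing of $\phi$ with a Gaussian is nonzero.
\item For type (iii), the Gaussian bound and the $L^r$-bound show that the region $\mathrm{dist}(z,z_k)>R/N_k$ contributes $O(e^{-cR^2}N_k^{4/\alpha})$. If $\phi=0$, its complement contributes $o(N_k^{4/\alpha})$ by local strong convergence. For large $R$ this contradicts \eqref{point}.
\end{itemize}
If $N_k^4t_k$ is bounded, the last claim of Lemma \ref{lem weak} lets us replace $t_k$ by $0$ and keep $\phi\neq0$. So we may assume that the frame is normalized.

Choose $\psi_l\to\phi$ and put $f_k=U(-t_k)G_k\psi_{l(k)}$, where $l(k)\to\infty$ so slowly that \eqref{b1} holds. Then \eqref{pair} gives \eqref{b2}, $\|f_k\|_H\to\|\phi\|_{H_Y}$ and $\la f_k,g_k\ra_H\to0$. It remains to decouple the $L^r$-norm, and by \eqref{b1} we may replace $f_k$ by $U(-t_k)G_k\psi_l$ for this purpose.

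For type (ii), $\|f_k\|_r\to0$ by the Gagliardo-Nirenberg inequality on $\R^d$. If $\tau=\pm\infty$, then $\|f_k\|_r\to0$ for the other two types as well. For type (iii) this follows from \eqref{disp} with $\rho=r$, where $a_1=1$, and from $\|G_k\psi_l\|_{r'}\lesssim N_k^{-4}$. Finally, for types (i) and (iii) with $t_k=0$, we use
\[
\big||f+g|^r-|f|^r-|g|^r\big|\lesssim|f|^{r-1}|g|+|f||g|^{r-1}
\]
and the convergence $R_kg_k\to0$ in $L^{r-1}_{\rm loc}$.
\end{proof}

The next lemma transfers linear solutions from $Y$ to $X$.

\begin{lemma}[Linear approximation]\label{lem trans}
Fix a normalized frame, $\psi\in C_c^\infty(Y)$ and $\Phi,\Psi\in C_c^\infty(\R\times Y)$. Put
\[
\theta_k=U(\cdot-t_k)G_k\psi+\cD_0(N_k^4\cG_k\Phi),\qquad\Theta=U_Y\psi+\cD^Y_\tau\Phi.
\]
Then $\limsup_k\|\theta_k-\cG_k\Psi\|_S\lesssim\|\Theta-\Psi\|_{S_Y}$.
\end{lemma}

\begin{proof}
For types (i) and (ii) we have $\theta_k=\cG_k\Theta$ for large $k$, and the claim follows by scaling. Consider type (iii), and write $s=N_k^4(t-t_k)$.

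Since $\|G_k\psi\|_p\lesssim N_k^{4/\alpha}V(N_k)^{-1/p}$, we obtain from \eqref{disp}, \eqref{q} and \eqref{scaling} that, for $T\geq1$,
\[
\|U(\cdot-t_k)G_k\psi\|_{S(|s|>T)}\lesssim\max_{i,j}\,(TN_k^{-4})^{\frac1{q_j}-a_i}N_k^{\frac4\alpha}V(N_k)^{-\frac{\alpha+1}\rho}\lesssim T^{\frac1{q_0}-a_0}.
\]
By Minkowski's inequality, the Duhamel term obeys the same bound for large $T$. Thus the region $|s|>T$ is negligible as $T\to\infty$, uniformly in $k$.

Fix $T$ so large that $\Phi$ and $\Psi$ are supported in $|s|<T$. Let $\beta_R=\beta(\cdot/R)$, where $\beta\in C_c^\infty(\R^D)$ equals one on the unit ball and $R$ is large. Each of the two summands $\Theta'$ of $\Theta$ is smooth in $s$ with values in the Schwartz class. The function $\cG_k(\beta_R\Theta')$ agrees with the corresponding summand of $\theta_k$ at one of the times $s\in\{0,\pm T\}$. It solves the same linear equation up to the error
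\[
N_k^4\cG_k\big((\Delta_Y^2-\Delta_k^2)(\beta_R\Theta')-[\Delta_Y^2,\beta_R]\Theta'\big).
\]
As $k\to\infty$, the norm of this error in $L^1_t(|s|\leq T;H)$ tends to $\|[\Delta_Y^2,\beta_R]\Theta'\|_{L^1([-T,T];\dot H^2)}$, which tends to zero as $R\to\infty$. Lemma \ref{lem str} and Minkowski's inequality give
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\|\theta_k-\cG_k(\beta_R\Theta)\|_{S(|s|\leq T)}=0.
\]
We conclude by the change of variables behind \eqref{iso}, applied to $\beta_R\Theta-\Psi$ on $[-T,T]$.
\end{proof}

We now show that the nonlinear evolution of the remainder does not interact with the profile. This replaces a full profile decomposition.

\begin{lemma}[Absence of interaction]\label{lem inter}
Fix a normalized frame, and let $(g_k)$ be bounded in $H$ and satisfy \eqref{b2}. Assume that the solutions $w_k$ with $w_k(0)=g_k$ are global and bounded in $S$. Then, along a subsequence, for all $\Psi\in C_c^\infty(\R\times Y)$,
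\[
\|F(\cG_k\Psi+w_k)-F(\cG_k\Psi)-F(w_k)\|_\cN\to0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a limit solution.} Put $W_k(s)=R_kw_k(t_k+s/N_k^4)$. For type (ii), let $\widetilde W_k$ be the same rescaling without the average over $M$. For the other types let $\widetilde W_k=W_k$. Then
\[
i\pt_sW_k=\Delta_k^2W_k+F(\widetilde W_k),
\]
where for type (ii) the last term is averaged over $M$. The sequence $F(\widetilde W_k)$ is bounded in $L^b_{\rm loc}$ for some $b>1$, and $w_k$ is bounded in $L_t^\infty H$. By Arzel\`a-Ascoli we may assume that $W_k(s)\to W(s)$ in distributions for every $s$, with $W$ bounded and weakly continuous in $H_Y$.

We claim that $\widetilde W_k\to W$ locally in measure. For types (i) and (iii) this follows from Lemma \ref{lem weak}. In Case B the same lemma shows that $\|W_k-W\|_{H^\sigma_y}\to0$ locally in measure in $(s,x)$.

For type (ii), let $\frac1q=\frac1{q_0}+\epsilon$ with $\epsilon>0$ small. By \eqref{str N} and \eqref{scaling},
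\[
\|P_KUg_k\|_{L_t^qL^\rho}\lesssim K^{-4\epsilon}\quad\text{for all dyadic }K.
\]
Let $i=0$ if $K\leq1$ and $i=1$ otherwise, and put $\frac1b=a_i+\epsilon<\min(1,\gamma)$. The right side of \eqref{disp p}, with $N=K$, has $L^b_t$-norm $O(K^{-4\epsilon})$. Moreover, $F(w_k)$ is bounded in $L^e_tL^p$ for $\frac1e=\frac1{q_0}+\frac\alpha{q_i}$. Young's inequality therefore yields
\[
\|P_Kw_k\|_{L^q_tL^\rho}\lesssim K^{-4\epsilon}.
\]
After rescaling, the frequencies $K>RN_k$ contribute $O(R^{-4\epsilon})$ to $\widetilde W_k$ in $L^q_sL^\rho$. For large $k$ the remaining frequencies lie below the first nonzero eigenvalue of $M$. Their contribution is then a fixed compactly supported Fourier multiplier applied to $W_k(s)$, and it converges pointwise and boundedly. Letting $R\to\infty$ proves the claim.

By Fatou's lemma $W\in S_Y$, and $W$ solves \eqref{nls} on $Y$ in distributions. Uniqueness for the linear equation gives
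\begin{align}\label{duh W}
W=U_Y(\cdot-s_1)W(s_1)+\cD^Y_{s_1}F(W)\quad\text{for all }s_1\in\R.
\end{align}

\emph{Step 2: $W=0$.} It suffices to prove $W=\cD^Y_\tau F(W)$. Indeed, \eqref{inhom} and \eqref{lip} then show that $W$ vanishes successively on finitely many intervals where its norm is small, starting from $\tau$.

If $\tau=0$, this identity follows from \eqref{b2} and \eqref{duh W}. Let $\tau=-\infty$; the case $\tau=+\infty$ is symmetric. Fix $s_1<s$, and put $T_k=t_k+s_1/N_k^4$ and $t=t_k+s/N_k^4$. For large $k$ we have $0<T_k<t$ and
\[
U(t-T_k)w_k(T_k)=U(t)g_k-i\int_0^{T_k}U(t-t')F(w_k(t'))\,dt'.
\]
Apply $R_k$. By Lemma \ref{lem weak} and \eqref{b2}, the left side tends to $U_Y(s-s_1)W(s_1)$ and the first term on the right tends to zero. We estimate the integral by \eqref{far} with $q_j=q_Y$, taking $q_Y=q_0$ for type (i). This bound is invariant under the rescaling, so
\[
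\|U_Y(s-s_1)W(s_1)\|_{E_Y}\lesssim(s-s_1)^{-1/q_Y}.
\]
Letting $s_1\to-\infty$ in \eqref{duh W} gives $W=\cD^Y_{-\infty}F(W)$.

\emph{Step 3: conclusion.} We have
\[
|F(f+g)-F(f)-F(g)|\lesssim|f|^\alpha|g|+|f||g|^\alpha.
\]
In Case B the same inequality holds for $H^\sigma_y$-norms, by \eqref{alg}. For types (ii) and (iii), the component of the $\cN$-norm with $q_j\neq q_Y$ tends to zero by H\"older and the remark after \eqref{iso}.

Every other component is invariant under the rescaling. It is therefore controlled by the $L^{\vartheta q_j}L^{\vartheta\rho}$-quasinorms of $\widetilde W_k$ over the support of $\Psi$, with $\vartheta\in\{\frac1{\alpha+1},\frac\alpha{\alpha+1}\}$. These tend to zero, because $\vartheta<1$, $\widetilde W_k$ is bounded in $L^{q_j}L^\rho$, and $\widetilde W_k\to0$ locally in measure. In Case B we apply this reasoning to the function $\|W_k\|_{H^\sigma_y}$ of $(s,x)$.
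\end{proof}

Let $\Lambda(\ell)$ be the supremum of $\|u\|_{S(I)}$ over all solutions on compact intervals $I$ with $\cL(u)\leq\ell$, and put
\[
\ell_c=\sup\{\ell:\Lambda(\ell)<\infty\}.
\]
Lemmas \ref{lem str} and \ref{lem local} give $\ell_c>0$. By Lemma \ref{lem crit}, solutions with $\cL(u)<\ell_c$ are global and belong to $S$.

\begin{lemma}[Palais-Smale condition]\label{lem ps}
Assume $\ell_c<\infty$. Let $u_k$ be solutions on intervals $I_k\ni0$ such that $\limsup_k\cL(u_k)\leq\ell_c$ and
\[
\|u_k\|_{S(I_k\cap\{t\geq0\})}\to\infty,\qquad\|u_k\|_{S(I_k\cap\{t\leq0\})}\to\infty.
\]
Then a subsequence of $u_k(0)$ converges in $H$, up to translations in $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem local}, $\|Uu_k(0)\|_S>\delta_0$ for large $k$. We write $u_k(0)=f_k+g_k$ as in Lemma \ref{lem bubble}.

Suppose first that the frame is of type (i) and $g_k\to0$ in $H$. If $\tau=\pm\infty$, then the $S$-norm of $Uu_k(0)$ tends to zero on one of the two half-lines. By Lemma \ref{lem local} this contradicts the hypothesis. So $t_k=0$, and the claim follows.

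Otherwise we may assume that the frame is of type (ii) or (iii), or that it is of type (i) with $\inf_k\|g_k\|_H>0$. We show that this is impossible. By \eqref{b3}, $\limsup_k\cL(g_k)<\ell_c$. The solutions $w_k$ with data $g_k$ are thus global and bounded in $S$, and Lemma \ref{lem inter} applies.

We claim that there is a constant $B$ such that, for every $\vare>0$, some $\Psi\in C_c^\infty(\R\times Y)$ satisfies
\begin{align}\label{approx}
\|\Psi\|_{S_Y}\leq B,\qquad\|\Psi-U_Y\phi-\cD_\tau^YF(\Psi)\|_{S_Y}<\vare.
\end{align}
Choose real numbers $s_l\to\tau$, with $s_l=0$ if $\tau=0$. Let $v_l$ be the solution on $Y$ with $v_l(s_l)=U_Y(s_l)\phi$. For large $l$ these solutions are global and bounded in $S_Y$. For types (ii) and (iii) this is Theorem \ref{thm euclid}. For type (i) it holds because
\[
\lim_l\cL(U(s_l)\phi)=\lim_k\cL(f_k)<\ell_c.
\]
On the interval between $\tau$ and $s_l$, the norm of $U_Y\phi$ tends to zero, and by a continuity argument so does that of $v_l$. Hence, by \eqref{inhom},
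\[
v_l-U_Y\phi-\cD^Y_\tau F(v_l)=(\cD^Y_{s_l}-\cD^Y_\tau)F(v_l)\to0\quad\text{in }S_Y.
\]
Now \eqref{approx} follows from density and \eqref{lip}.

Choose $\psi=\psi_l$ with $\|\phi-\psi\|_{H_Y}<\vare$, and $\Phi\in C_c^\infty(\R\times Y)$ with $\|F(\Psi)-\Phi\|_{\cN_Y}<\vare$. By \eqref{iso}, \eqref{b1}, \eqref{approx} and Lemma \ref{lem trans},
\[
\limsup_{k\to\infty}\|\cG_k\Psi-Uf_k-\cD_0F(\cG_k\Psi)\|_S\lesssim\vare.
\]
Together with Lemma \ref{lem inter}, this shows that $\tilde u_k=\cG_k\Psi+w_k$ satisfies
\[
\limsup_{k\to\infty}\|\tilde u_k-Uu_k(0)-\cD_0F(\tilde u_k)\|_S\lesssim\vare.
\]
The quantity $\limsup_k\|\tilde u_k\|_S$ is bounded independently of $\vare$. For small $\vare$, Lemma \ref{lem stab} therefore bounds $\|u_k\|_{S(I_k)}$ uniformly in $k$, a contradiction.
\end{proof}

\section{Virial analysis and rigidity}
In this section we exclude solutions which stay localized for all times. We write $\pt_1=\pt_{x_1}$.

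\begin{lemma}[Directional virial identity]\label{lem vir}
Let $\varphi\in C_c^\infty(\R^d;\R)$ and $A=\varphi\pt_1+\frac12\pt_1\varphi$. Then every solution satisfies
\begin{align}\label{vir}
\frac d{dt}\,\mathrm{Im}\int_X\varphi\,\bar u\,\pt_1u=2\,\mathrm{Re}\la[\Delta,A]u,\Delta u\ra_{L^2}+\frac\alpha r\int_X\pt_1\varphi\,|u|^r.
\end{align}
\end{lemma}

\begin{proof}
The quantity being differentiated is $\mathrm{Im}\la Au,u\ra$, and $A$ is antisymmetric. Since the statement is local in time, we may use the approximation \eqref{reg}. The derivative of $\mathrm{Im}\la Au_\vare,u_\vare\ra$ equals
\[
2\,\mathrm{Re}\la[\Delta,A]u_\vare,\Delta u_\vare\ra+\frac\alpha r\int_X\pt_1\varphi\,|J_\vare u_\vare|^r+2\,\mathrm{Re}\la[J_\vare,A]u_\vare,F(J_\vare u_\vare)\ra.
\]
This is a direct computation for smooth data. It extends to data in $H$ because $[\Delta,A]$ has order two. By Friedrichs' lemma, the operators $[J_\vare,A]=e^{\vare\Delta_y}[e^{\vare\Delta_x},A]$ are uniformly bounded on $L^r$ and tend to zero strongly. We integrate in time and pass to the limit by \eqref{strong} and dominated convergence.
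\end{proof}

\begin{lemma}[Rigidity]\label{lem rigid}
Let $d\geq2$ and let $u$ be a global solution. If $\{u(t,\cdot+x(t),\cdot):t\in\R\}$ is precompact in $H$ for some $x:\R\to\R^d$, then $u=0$.
\end{lemma}

\begin{proof}
Assume $u\neq0$. Since $d\geq2$ and $\mathcal P$ is conserved, we can rotate the $x$-variables so that
\begin{align}\label{P0}
\mathrm{Im}\int_X\bar u(t)\,\pt_1u(t)=0\quad\text{for all }t.
\end{align}
Compactness and conservation of mass give $c_0:=\frac\alpha r\inf_t\|u(t)\|_r^r>0$, and
\[
\omega(R):=\sup_t\int_{|x-x(t)|\geq R/2}\big(|\nabla_x^2u|^2+|\nabla_xu|^2+|u|^2+|u|^r\big)\to0\quad\text{as }R\to\infty.
\]
As $\pt_tu$ is bounded in $H^{-2}$, we have $\|u(t)-u(t')\|_2\lesssim|t-t'|^{1/2}$. Balls of a fixed radius around $x(t)$ and $x(t')$, each carrying most of the mass, must therefore overlap when $|t-t'|$ is small. Hence there is $C_0$ with
\[
|x(t)-x(t')|\leq C_0\quad\text{whenever }|t-t'|\leq1.
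\]

Let $\beta\in C_c^\infty(\R^d)$ equal one on the unit ball. For $R\geq2C_0+1$ and $b\in\R^d$ put
\[
\varphi(x)=(x_1-b_1)\,\beta\Big(\frac{x-b}R\Big),\qquad Z(t,b)=\mathrm{Im}\int_X\varphi\,\bar u(t)\,\pt_1u(t).
\]
Then $|Z(t,b)|\lesssim R$. The derivatives of $\varphi$ are bounded uniformly in $R$, and $\nabla\varphi=e_1$ for $|x-b|\leq R$. Thus $[\Delta,A]-2\pt_1^2$ is a differential operator in $x$ of order at most two, with bounded coefficients supported in $|x-b|\geq R$.

Suppose that $|b-x(t)|\leq C_0$. Since $\mathrm{Re}\la\pt_1^2u,\Delta u\ra=\|\nabla_{x,y}\pt_1u\|_2^2\geq0$, identity \eqref{vir} gives
\[
\pt_tZ(t,b)\geq c_0-C\big(\omega(R)^{1/2}+\omega(R)\big).
\]
On the other hand, \eqref{P0} shows that moving the center costs little:
\[
|\nabla_bZ(t,b)|=\Big|\mathrm{Im}\int_X(\nabla\varphi-e_1)\,\bar u\,\pt_1u\Big|\leq C\omega(R).
\]
We use the first bound for $t\in[l,l+1]$ with $b=x(l)$. We use the second at $t=l+1$, along the segment from $x(l)$ to $x(l+1)$. For a fixed large $R$ we obtain
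\[
Z(l+1,x(l+1))-Z(l,x(l))\geq\frac{c_0}2\qquad(l=0,1,2,\dots).
\]
This contradicts $|Z|\lesssim R$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lem stab}, \ref{lem local}, \ref{lem crit} and time reversal, it is enough to prove $\ell_c=\infty$. Assume $\ell_c<\infty$. Then there are solutions $u_k$ on compact intervals $I_k$ with $\cL(u_k)\leq\ell_c+\frac1k$ and $\|u_k\|_{S(I_k)}\to\infty$. After a translation in time, the norms on both sides of $t=0$ tend to infinity. By Lemma \ref{lem ps} we may assume that $u_k(0)$ converges in $H$.

Let $u_c$ be the maximal solution with the limit as initial datum. Then $\cL(u_c)\leq\ell_c$. Its $S$-norm is infinite both forward and backward in time. Otherwise Lemmas \ref{lem crit}, \ref{lem str} and \ref{lem stab} would bound the norms of $u_k$ in that direction. In particular $u_c\neq0$.

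For any sequence $(t_k)$ in the lifespan of $u_c$, Lemma \ref{lem ps} applies to $u_c(\cdot+t_k)$ on suitable compact intervals. So the orbit of $u_c$ is precompact in $H$ modulo translations in $x$. Choose $x(t)$ to maximize $b\mapsto\int_{|x-b|\leq1}|u_c(t)|^2$. Then
\[
K=\{u_c(t,\cdot+x(t),\cdot)\}
\]
is precompact in $H$.

By compactness and Lemma \ref{lem str}, there is $T>0$ such that $\|Uf\|_{S([-T,T])}\leq\delta_0$ for all $f\in K$. Lemma \ref{lem local} then shows that $u_c$ is global. By Lemma \ref{lem rigid} we get $u_c=0$, a contradiction. Hence $\ell_c=\infty$.
\end{proof}

\end{document}
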